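\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\N}{\ensuremath{\mathbb{N}}}
\newcommand{\A}{\ensuremath{\mathbb{A}}}
\newcommand{\Q}{\ensuremath{\mathbb{Q}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand\cO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cQ{\mathcal{Q}}
\newcommand{\ol}{\overline}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\newtheorem{mainTheorem}[subsection]{Main Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{sectionItem}[subsection]{}

\newtheorem{namedTheorem}[subsection]{\theoremname}
\newcommand{\theoremname}{Theorem}
\newenvironment{named}[1]{\renewcommand\theoremname{#1}
\begin{namedTheorem}}
{\end{namedTheorem}}

\begin{document}

\title[SYSTEMS OF $p$-ADIC QUADRATIC FORMS]{SYSTEMS OF $p$-ADIC QUADRATIC FORMS AND RESIDUE FIELDS OF POLYNOMIAL SIZE}
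\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that $r$ quadratic forms in at least $(4+\varepsilon)r$ variables over a $p$-adic field have a nontrivial common zero if the residue field has more than $(2r)^{12+48/\varepsilon}$ elements. The constant $4$ is optimal. The result comes from a $p$-adic version of Warning's second theorem, which rests on a count of the forms of given rank in a linear system.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper is about the size of the exceptional primes in the following case of the Theorem of Ax and Kochen \cite{AxKochen}.

\begin{sectionItem} {\rm\textbf{Ax-Kochen Theorem for quadratic forms.}} \label{th-AK}
Let $r \geq 1$. For all but finitely many primes $p$, any $r$ quadratic forms over $\Q_p$ in $n > 4r$ variables have a nontrivial common zero over $\Q_p$.
\end{sectionItem}

\noindent
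The number $4r$ is the one predicted by Artin. It cannot be lowered over any $p$-adic field, as one sees from $r$ copies of the norm form of the quaternion division algebra, in disjoint sets of variables.

Heath-Brown \cite{HB} proved that the conclusion holds over every $p$-adic field whose residue field has at least $(2r)^r$ elements. We show that the exponent $r$ can be replaced by a constant, at the price of an arbitrarily small proportion of extra variables.

\begin{mainTheorem}\label{th-main}
Let $K$ be a $p$-adic field whose residue field has $q$ elements. Let $r \geq 1$ and $n > 4r$, and assume that
$$ q^{\,1 - 4r/n} > (2r)^{12}. $$
Then any $r$ quadratic forms over $K$ in $n$ variables have a nontrivial common zero over $K$.
\end{mainTheorem}

There is no hypothesis on the singularities of the system or on the ramification of $K$, and $p=2$ is allowed. For example, $5r$ variables suffice when $q > (2r)^{60}$. If $\beta(r;K)$ denotes the largest number of variables of a system of $r$ quadratic forms over $K$ without nontrivial zero, then the theorem gives
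$$ 4r \;\leq\; \beta(r;K) \;\leq\; 4r \left(1 - \frac{12 \log (2r)}{\log q}\right)^{-1} \qquad \text{for } q > (2r)^{12}. $$
Thus $\beta(r;K)$ is asymptotic to Artin's value $4r$ whenever $\log q / \log (2r)$ tends to infinity.

We deduce the Main Theorem from a statement about congruences in which the number of variables plays no role.

\begin{named}{Density Theorem}\label{th-density}
Let $K$ be a $p$-adic field, with valuation ring $\cO$, uniformizer $\pi$, and residue field with $q$ elements. Let $r \geq 1$, and let $s>2$ be a real number such that
\begin{equation}\label{eq-hyp}
q^{\,1-2/s} \geq (2r)^{12}.
\end{equation}
Then, for all quadratic forms $Q_1, \dots, Q_r$ over $\cO$ in any number $n$ of variables, and all $m_1, \dots, m_r \in \N$, the set
$$ \{x \in \cO^n \;|\; Q_i(x) \equiv 0 \bmod \pi^{m_i} \text{ for } i = 1, \dots, r\} $$
has measure at least $q^{-s(m_1 + \dots + m_r)}$.
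\end{named}

When all $m_i$ equal $1$, this holds with $s=2$, by Warning's second theorem \cite{Warning}. The quaternion norm forms show that no exponent below $2$ is possible.

Here is the earlier work on $\beta(r;K)$ that is closest to ours. The equality $\beta(r;K) = 4r$ is classical for $r=1$. It was proved for $r=2$ by Dem'yanov \cite{Demyanov} and by Birch, Lewis and Murphy \cite{BLM}, and for $r=3$ and $q \geq 11$ by Schuur \cite{Schuur}, following Birch and Lewis \cite{BL}. For large $r$, and $q$ bounded by a power of $r$, the published upper bounds that we know are of order $r^2$, see Leep \cite{Leep} and Martin \cite{Martin}. The proof of Ax and Kochen uses model theory, and its effective version by Brown \cite{Brown} leads to a tower of exponentials. Denef \cite{Denef} gave a geometric proof of the Ax-Kochen Theorem by establishing a conjecture of Colliot-Th\'{e}l\`{e}ne. That proof uses toroidalization and the Lang-Weil bound, and gives no estimate for the exceptional primes.

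The outline of our argument is that of Heath-Brown \cite{HB}. One passes to a minimal model, counts the nonsingular zeros of its reduction by means of Gauss sums, and for this one has to count the forms of given rank $R$ in the reduced linear system. Their locus has dimension less than $R/2$ at the relevant points, by a tangent space argument of a kind that goes back to Flanders \cite{Flanders}. The difficulty is its degree, for which B\'{e}zout's theorem gives a bound that is exponential in $r$, even when $R$ is small.

The new ingredient is the Rank Theorem \ref{th-rank}, which replaces this degree by $(2r)^{4R+2}$. We show that all the forms of rank $R$ lie in the image of a single polynomial map, of degree at most $r$, in at most $2R+1$ variables. To construct this map we need vectors at which the Jacobian matrix of the system has small corank. Conversely, the count of forms produces such vectors, by averaging. The circle is broken by induction on the number of forms. Adding a form raises the corank by at most $1$, and the averaging removes this loss again, because the corank is an integer.

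We do not obtain a polynomial threshold for exactly $4r+1$ variables, and for that number of variables the bound of \cite{HB} is better than ours. Nor do we treat forms of higher degree. Remark \ref{rem-limits} explains where the method stops.

Sections \ref{sec-stable} and \ref{sec-geometry} contain preliminaries from linear algebra and algebraic geometry. The Rank Theorem is proved in section \ref{sec-rank}, the Density Theorem in section \ref{sec-density}, and the Main Theorem in section \ref{sec-main}, which also gives two applications.

\begin{sectionItem} Terminology and notation. \label{conventions} \rm

A \emph{$p$-adic field} is a finite extension $K$ of $\Q_p$. We write $\ord$ for its valuation, with $\ord \pi = 1$, and $k$ for its residue field. The Haar measure on $\cO^n$ has total mass $1$. The length of an $\cO$-module $M$ is denoted by $\ell(M)$, and $\N$ contains $0$.

We fix an algebraic closure $\ol{k}$ of $k$. For a finite dimensional vector space $V$ over $k$ we put $\ol{V} = V \otimes_k \ol{k}$, and view it as an affine space over $\ol{k}$. Subspaces of $V$ are $k$-linear subspaces, and $\codim$ always refers to the codimension in $V$. The degree of an irreducible affine variety is that of its projective closure.

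The \emph{polar form} of a quadratic form $\mu$ is the symmetric bilinear form
$$ b_\mu(x,y) = \mu(x+y) - \mu(x) - \mu(y). $$
The coefficients of $\mu$ in a basis $(e_i)$ are the $\mu(e_i)$ and the $b_\mu(e_i,e_j)$ with $i<j$. So there is no need to distinguish a quadratic form from the function that it defines.
\end{sectionItem}

\section{Stable spaces of quadratic forms} \label{sec-stable}

\noindent
In sections \ref{sec-stable}, \ref{sec-geometry} and \ref{sec-rank}, $V$ is a finite dimensional vector space over $k$, and $W$ is a $k$-vector space of quadratic forms on $V$, of dimension $w$.

\begin{definition} \label{def-stable} \rm
For a subspace $U$ of $V$, let $W(U)$ be the space of forms in $W$ that vanish on $U$. Let $s>2$ be a real number. We call $W$ \emph{$s$-stable} if
$$ \codim U \geq s \, \dim W(U) $$
for every subspace $U$ of $V$.
\end{definition}

Inequalities of this kind hold for the reductions of minimal models, see \cite{HB} for quadratic forms and \cite[Lemma 4.1]{DW} for cubic forms. Only subspaces defined over $k$ are involved, and we will never assume the inequality over $\ol{k}$.

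\begin{definition} \label{def-radical} \rm
Let $U$ be a subspace of $V$ and $\mu \in W$. The \emph{radical} and the \emph{rank} of $\mu$ on $U$ are
$$ N_U(\mu) := \{x \in U \;|\; b_\mu(x,U) = 0\}, \qquad \rk_U \mu := \dim U - \dim N_U(\mu). $$
Writing $N = N_U(\mu)$, we also put
\begin{align*}
T_U(\mu) &:= \{\nu \in W \;|\; b_\nu(N,N) = 0\},\\
S_U(\mu) &:= \{x \in N \;|\; \nu(x) = 0 \text{ for all } \nu \in T_U(\mu)\}.
\end{align*}
The \emph{corank} of $W$ on $U$ at a vector $x \in U$ is
$$ \kappa_U(x) := \dim \, \{\nu \in W \;|\; b_\nu(x,U) = 0\}. $$
The same formula, with $\ol{W}$ and $\ol{U}$, defines $\kappa_U(x)$ for $x \in \ol{U}$.
\end{definition}

For odd $p$ we simply have $T_U(\mu) = W(N)$ and $S_U(\mu) = N$, since $b_\nu(x,x) = 2\nu(x)$. These two objects are introduced for the sake of $p=2$.

\begin{sectionItem}\rm {\textbf{Observations}} \label{obs}

(a) Every subspace of an $s$-stable space $W$ is $s$-stable.

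(b) The set $S_U(\mu)$ is a subspace of $V$. If $W$ is $s$-stable, $a = \codim U$ and $R = \rk_U \mu$, then
$$ s \, \dim T_U(\mu) \;\leq\; \codim S_U(\mu) \;\leq\; a + R + \dim T_U(\mu), $$
and consequently
$$ \dim T_U(\mu) \leq \frac{a+R}{s-1} \leq \frac{2(a+R)}{s}. $$
To see this, note that the restriction to $N$ of a form in $T_U(\mu)$ is zero when $p$ is odd. When $p=2$ it is the square of a linear form, because $k$ is perfect. So $S_U(\mu)$ is cut out in $N$ by at most $\dim T_U(\mu)$ linear equations. The lower bound for its codimension follows from the inclusion $T_U(\mu) \subset W(S_U(\mu))$.

(c) Fix a nontrivial additive character $\psi$ of $k$, and put
$$ G_U(\mu) := \frac{1}{|U|} \sum_{x \in U} \psi(\mu(x)). $$
Then $|G_U(\mu)| = q^{-\rk_U(\mu)/2}$ if $\mu$ vanishes on $N = N_U(\mu)$, and $G_U(\mu) = 0$ otherwise. Indeed,
$$ |G_U(\mu)|^2 = \frac{1}{|U|^2} \sum_{x,y \in U} \psi\bigl(\mu(y) + b_\mu(x,y)\bigr) = \frac{1}{|U|} \sum_{y \in N} \psi(\mu(y)). $$
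If $\mu$ does not vanish on $N$, then $p=2$ and $\mu$ restricts on $N$ to the square of a nonzero linear form. It then takes all values in $k$ equally often on $N$, and the last sum is zero.
\end{sectionItem}

\section{Equations and parameters for forms of given rank} \label{sec-geometry}

\noindent
Stability is not assumed in this section. The first lemma is a standard consequence of B\'{e}zout's theorem. What matters for us is that the exponent in it is the number $e$ of parameters, and not the dimension of $W$.

\begin{lemma} \label{lem-bezout}
Let $\delta, \delta' \geq 1$ be integers, and $m \geq 0$ a real number. Let $\Phi: \A^e \rightarrow \ol{W}$ be a map given by polynomials over $\ol{k}$ of degree at most $\delta$, and let $Z \subset \ol{W}$ be the zero set of a family of polynomials over $\ol{k}$ of degree at most $\delta'$. Let $\cA$ be a subset of $W \cap Z$, contained in the image of $\Phi$, such that $Z$ has dimension at most $m$ at each point of $\cA$. Then
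$$ |\cA| \leq (\delta \delta')^e q^m. $$
\end{lemma}

\noindent
\emph{Proof.} Recall B\'{e}zout's theorem in the following form. If an irreducible variety $X$ is not contained in a hypersurface of degree $d$, then the irreducible components of their intersection have dimension $\dim X - 1$, and the sum of their degrees is at most $d \deg X$. By induction on $\dim X$ this has two consequences for an irreducible closed subvariety $X$ of an affine space over $\ol{k}$.

(i) If $X'$ is cut out in $X$ by any family of polynomials of degree at most $d$, with $d \geq 1$, then the degrees of the components of $X'$ add up to at most $d^{\,\dim X} \deg X$. For either $X'=X$, or we can cut $X$ by one of the polynomials and apply the induction hypothesis to the resulting components.

(ii) At most $q^{\dim X} \deg X$ points of $X$ have coordinates in $k$. For if $\dim X>0$, we can choose a coordinate that is not constant on $X$, and give it each of the $q$ values in $k$.

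Let $\Sigma$ be the closure of the image of $\Phi$. It is irreducible, of dimension at most $e$. A general affine subspace of complementary dimension meets $\Sigma$ in $\deg \Sigma$ distinct points, all lying in the image of $\Phi$. The inverse image of this subspace thus has at least $\deg \Sigma$ components, and it is defined in $\A^e$ by equations of degree at most $\delta$. Hence $\deg \Sigma \leq \delta^e$, by (i).

Using (i) once more, we see that the degrees of the components of $\Sigma \cap Z$ add up to at most $(\delta\delta')^e$. The components that meet $\cA$ have dimension at most $m$, and we conclude by applying (ii) to them. $\square$

\begin{lemma} \label{lem-equations}
Let $U$ be a subspace of $V$, and $R \in \N$. There are closed subsets $Z$ and $Z'$ of $\ol{W}$, defined by equations of degree at most $2R+1$, such that the following holds for every $\mu \in W$ with $\rk_U \mu = R$.
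\begin{enumerate}
\item We have $\mu \in Z$, and $Z$ has dimension at most $\dim T_U(\mu)$ at $\mu$.
\item If $\mu$ vanishes on $N_U(\mu)$, then $\mu \in Z'$, and $Z'$ has dimension at most $\dim W(N_U(\mu))$ at $\mu$.
\end{enumerate}
\end{lemma}

\noindent
\emph{Proof.} We may assume that there is at least one such $\mu$. There are finitely many of them, and $\ol{k}$ is infinite. So we can choose a subspace $E$ of $\ol{U}$, of dimension $R$, that is a complement of each of the spaces $\ol{N_U(\mu)}$. Each $b_\mu$ is then nondegenerate on $E$.

Let $e_1, \dots, e_R$ be a basis of $E$. For $\lambda \in \ol{W}$, let $D(\lambda)$ be the determinant and $(c_{ij}(\lambda))$ the adjugate of the matrix $(b_\lambda(e_i,e_j))$, with $D=1$ if $R=0$. For $u \in \ol{U}$, put
$$ P_\lambda u := D(\lambda)\, u - \sum_{i,j} c_{ij}(\lambda)\, b_\lambda(u,e_j)\, e_i \;\in\; \ol{U}. $$
This is a polynomial of degree at most $R$ in $\lambda$. If $\mu \in W$ has rank $R$ on $U$ and $N = N_U(\mu)$, then $D(\mu) \neq 0$, and $P_\mu$ is $D(\mu)$ times the projection of $\ol{U}$ onto $\ol{N}$ along $E$.

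Define $Z$ by the equations $b_\lambda(P_\lambda u, P_\lambda v) = 0$ for $u,v \in \ol{U}$, and $Z'$ by the equations $\lambda(P_\lambda u) = 0$ for $u \in \ol{U}$. Clearly $\mu \in Z$, and $\mu \in Z'$ if $\mu$ vanishes on $N$. Now differentiate these equations at $\lambda = \mu$, in a direction $\nu \in \ol{W}$. Each term that comes from differentiating $P_\lambda$ is a value of $b_\mu$ on $\ol{N} \times \ol{U}$, and hence is zero. So the derivatives are
$$ b_\nu(P_\mu u, P_\mu v) \qquad \text{and} \qquad \nu(P_\mu u). $$
Therefore the Zariski tangent space at $\mu$ is contained in $\ol{T_U(\mu)}$ in the case of $Z$, and in $\ol{W(N)}$ in the case of $Z'$. $\square$

\medskip
The next lemma supplies the parametrization. The idea is to recover a form $\mu$ from one vector $y$ of its radical, by solving the linear equations $b_\mu(y,U) = 0$. The vector $y$ can be taken in a fixed affine space of dimension $R$.

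\begin{lemma} \label{lem-parameters}
Let $U$ be a subspace of $V$, and let $R, \rho \in \N$ with $1 \leq \rho \leq w$. Let $\cA$ be the set of $\mu \in W$ with $\rk_U \mu = R$. Assume that, for each $\mu \in \cA$, there is an $x \in N_U(\mu)$ with $\kappa_U(x) \leq \rho$. Then $\cA$ is contained in the image of a map $\A^{R+\rho} \rightarrow \ol{W}$ given by polynomials over $\ol{k}$ of degree at most $w$.
\end{lemma}

\noindent
\emph{Proof.} We may assume that $\cA$ is not empty. Choose $E$ as in the previous proof. For $\mu \in \cA$, let $p_\mu$ be the projection of $\ol{U}$ onto $\ol{N_U(\mu)}$ along $E$. The set of $x \in \ol{U}$ with $\kappa_U(p_\mu x) \leq \rho$ is Zariski open, and it is nonempty by assumption. Choose $x_0$ in the intersection of these finitely many open sets, and put $y_\mu = p_\mu x_0$. Then
$$ y_\mu \in x_0 + E, \qquad b_\mu(y_\mu, \ol{U}) = 0, \qquad \kappa_U(y_\mu) \leq \rho. $$

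Put $h = w - \rho$. For each $\mu \in \cA$, the pairing $(\nu,u) \mapsto b_\nu(y_\mu,u)$ on $\ol{W} \times \ol{U}$ has rank at least $h$. Hence, for a general choice of $\nu_1, \dots, \nu_h \in \ol{W}$ and $u_1, \dots, u_h \in \ol{U}$, the polynomial
$$ \Delta(y) := \det \bigl( b_{\nu_i}(y,u_j) \bigr)_{1 \leq i,j \leq h} $$
is nonzero at all the points $y_\mu$. Here $\Delta=1$ if $h=0$. In particular the $\nu_i$ are linearly independent. Let $C \subset \ol{W}$ be a complement of their span, so that $\dim C = \rho$.

For $y \in x_0 + E$ and $\nu \in C$, let $\Delta_i(y,\nu)$ be the determinant obtained from $\Delta(y)$ on replacing $\nu_i$ by $\nu$, and put
$$ \Phi(y,\nu) := \Delta(y)\, \nu - \sum_{i=1}^h \Delta_i(y,\nu)\, \nu_i. $$
This defines a polynomial map from $(x_0+E) \times C \cong \A^{R+\rho}$ to $\ol{W}$, of degree at most $h+1 \leq w$. When $\Delta(y) \neq 0$, Cramer's rule shows that $\nu \mapsto \Phi(y,\nu)$ is an isomorphism from $C$ onto the space
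$$ \{\lambda \in \ol{W} \;|\; b_\lambda(y,u_j) = 0 \text{ for } j = 1, \dots, h\}. $$
For $y = y_\mu$ this space contains $\mu$. $\square$

\section{The Rank Theorem} \label{sec-rank}

\noindent
In this section and the next one we fix $r \geq 1$ and $s>2$ satisfying (\ref{eq-hyp}), and we put
$$ B := (2r)^2, \qquad \eta := \frac12 - \frac1s. $$
Thus $B \geq 4$, and (\ref{eq-hyp}) says that
\begin{equation} \label{eq-eta}
q^{\eta} \geq B^3.
\end{equation}

\begin{named}{Rank Theorem} \label{th-rank}
Assume that $W$ is $s$-stable, of dimension $w \leq r$. Let $U$ be a subspace of $V$ of codimension $a$, and let $R \in \N$.
\begin{enumerate}
\item[(a)] For each real $m \geq 0$, the number of $\mu \in W$ with $\rk_U \mu = R$ and $\dim T_U(\mu) \leq m$ is at most $B^{2R+a+1} q^{m}$.
\item[(b)] The number of $\mu \in W$ with $\rk_U \mu = R$ that vanish on $N_U(\mu)$ is at most $B^{2R+a+1} q^{(a+R)/s}$.
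\item[(c)] There is an $x \in U$ with $\kappa_U(x) \leq a$.
\end{enumerate}
\end{named}

\noindent
\emph{Proof.} We prove the three assertions together, for all $U$ and $R$, by induction on $w$, keeping $r$ fixed. They are trivial when $w=0$, so let $w \geq 1$.

By observation \ref{obs}.(a), the induction hypothesis applies to a hyperplane in $W$. The corank of $W$ exceeds the corank of this hyperplane by at most $1$. So assertion (c) for the hyperplane gives the following weak form of (c) for $W$:
\begin{equation} \label{eq-weak}
\text{each subspace $N$ of $V$ contains an $x$ with } \kappa_N(x) \leq \codim N + 1.
\end{equation}

\emph{Proof of (a) and (b).} Let $\cA$ be the set of $\mu \in W$ with $\rk_U \mu = R$, and put $\rho = a + R + 1$. We claim that $\cA$ lies in the image of a polynomial map $\A^e \rightarrow \ol{W}$ of degree at most $\delta$, for some $e$ and some $\delta \geq 1$ with
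\begin{equation} \label{eq-degree}
\bigl(\delta\,(2R+1)\bigr)^e \leq B^{R+\rho}.
\end{equation}

Suppose first that $\rho \leq w$. For $\mu \in \cA$, the subspace $N = N_U(\mu)$ has codimension $a+R$. By (\ref{eq-weak}), and because $N \subset U$, it contains an $x$ with $\kappa_U(x) \leq \kappa_N(x) \leq \rho$. Hence Lemma \ref{lem-parameters} allows us to take $e = R+\rho$ and $\delta = w$. As $R < w \leq r$, we have $w(2R+1) \leq B$, and (\ref{eq-degree}) follows.

Suppose next that $\rho > w$. Then we take the identity map of $\ol{W}$, with $e=w$ and $\delta=1$. If $R \leq r$, then $(2R+1)^w \leq B^w \leq B^\rho$. If $R > r$, then Bernoulli's inequality gives $2R+1 \leq (2r+1)^{R/r}$, whence $(2R+1)^w \leq (2r+1)^R \leq B^R$. This proves the claim.

Now apply Lemma \ref{lem-bezout} to this map and to the closed sets of Lemma \ref{lem-equations}, with $\delta' = 2R+1$. Note that $R+\rho = 2R+a+1$. The set $Z$ gives (a). The set $Z'$ gives (b), because stability implies that $\dim W(N_U(\mu)) \leq (a+R)/s$ for $\mu \in \cA$.

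\emph{Proof of (c).} We count in two ways the pairs $(x,\mu) \in U \times W$ with $b_\mu(x,U) = 0$, as one does in computing the analytic rank of a trilinear form \cite{GW}. This gives
$$ \frac{1}{|U|} \sum_{x \in U} q^{\kappa_U(x)} = \sum_{\mu \in W} q^{-\rk_U \mu}. $$
By observation \ref{obs}.(b), every $\mu$ of rank $R$ on $U$ satisfies $\dim T_U(\mu) \leq (1-2\eta)(a+R)$. So (a) and (\ref{eq-eta}) show that the right side is at most
\begin{align*}
\sum_{R \geq 0} B^{2R+a+1} q^{(1-2\eta)(a+R) - R}
 &= B\, q^a \, (B q^{-2\eta})^a \sum_{R \geq 0} (B^2 q^{-2\eta})^R \\
 &\leq 2B\, q^a \;<\; q^{a+1}.
\end{align*}
Hence some $x \in U$ has $\kappa_U(x) < a+1$. Since $\kappa_U(x)$ is an integer, this is assertion (c), and the induction is complete. $\square$

\section{The Density Theorem} \label{sec-density}

\noindent
A \emph{zero} of $W$ is a vector $x \in V$ at which all the forms in $W$ vanish. We call it \emph{nonsingular} if $\kappa_V(x) = 0$, that is, if the differentials at $x$ of the forms in a basis of $W$ are linearly independent. We first count such zeros, and then lift them.

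\begin{lemma} \label{lem-upper}
Let $W$ be $s$-stable, of dimension $w \leq r$, and let $Y \subset V$ be its set of zeros. Then $|Y| \geq \frac{11}{12}\, q^{-w} |V|$. Moreover, for each subspace $U$ of $V$ of codimension $a$, we have
$$ |Y \cap U| \leq 2 B^{a+1} q^{\,a/s - a} \, q^{-w} |V|. $$
\end{lemma}

\noindent
\emph{Proof.} By orthogonality of characters,
$$ |Y \cap U| = q^{-a-w} |V| \sum_{\mu \in W} G_U(\mu). $$
By observation \ref{obs}.(c), the Rank Theorem \ref{th-rank}.(b), and (\ref{eq-eta}), the forms of rank $R$ on $U$ contribute to this sum at most
$$ B^{2R+a+1} q^{(a+R)/s - R/2} \leq B^{a+1} q^{a/s} B^{-R} $$
in absolute value. Summation over $R \geq 0$ gives the upper bound.

For the lower bound take $U=V$. The form $\mu=0$ contributes $1$. If $\mu \neq 0$ and $G_V(\mu) \neq 0$, then $\mu$ is a nonzero element of $W(N_V(\mu))$, so that $\rk_V \mu \geq s > 2$. Hence the nonzero forms contribute at most $B \sum_{R \geq 3} B^{-R} \leq \frac{1}{12}$ in absolute value. $\square$

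\begin{lemma} \label{lem-smooth}
If $W$ is $s$-stable, of dimension $w \leq r$, then $W$ has at least $\frac{5}{6}\, q^{-w} |V|$ nonsingular zeros.
\end{lemma}

\noindent
\emph{Proof.} A singular zero $x$ lies in $N_V(\lambda)$ for some nonzero $\lambda \in W$. Since all the forms in $W$ vanish at $x$, it even lies in $S_V(\lambda)$. Put $c(\lambda) = \codim S_V(\lambda)$. Then $\rk_V \lambda \leq c(\lambda)$, and observation \ref{obs}.(b) gives $\dim T_V(\lambda) \leq c(\lambda)/s$. In particular $c(\lambda) \geq 3$, because $\lambda \in T_V(\lambda)$.

By the Rank Theorem \ref{th-rank}.(a), the number of $\lambda$ with $c(\lambda) = c$ is at most
$$ \sum_{R=0}^{c} B^{2R+1} q^{c/s} \leq 2 B^{2c+1} q^{c/s}. $$
Apply the upper bound of Lemma \ref{lem-upper} to each of the subspaces $S_V(\lambda)$. We find that the number of singular zeros, divided by $q^{-w}|V|$, is at most
$$ \sum_{c \geq 3} 4 B^{3c+2} q^{2c/s - c} = 4B^2 \sum_{c \geq 3} (B^3 q^{-2\eta})^c \leq 8 B^{-7} < \frac{1}{12}. $$
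It remains to subtract this from the lower bound of Lemma \ref{lem-upper}. $\square$

\begin{sectionItem} Proof of the Density Theorem \ref{th-density}
\end{sectionItem}

\noindent
Let $\cQ$ be the $K$-vector space of all quadratic forms on $K^n$. For a submodule $L \subset \cO^n$ of finite index, let $\cQ(L)$ consist of the forms that take values in $\cO$ on $L$. These are the forms with coefficients in $\cO$ in a basis of $L$. So $\cQ(L)/\pi\cQ(L)$ is the space of quadratic forms on $L/\pi L$. Let $M(L)$ be the submodule of $\cQ/\cQ(L)$ generated by the classes of the $r$ forms $\pi^{-m_i} Q_i$. It has finite length. Choose $L$ such that
$$ \ell(\cO^n/L) + s\, \ell(M(L)) $$
is minimal. This is possible because these numbers lie in $\N + s\N$. Comparison with $\cO^n$ shows that
\begin{equation} \label{eq-minimal}
\ell(\cO^n/L) + s\, \ell(M(L)) \leq s(m_1 + \dots + m_r).
\end{equation}
If $M(L) = 0$, then all the elements of $L$ satisfy the congruences in the theorem, and we are done by (\ref{eq-minimal}). So assume that $M(L) \neq 0$.

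Write $M(L)$ as a direct sum of cyclic modules, of lengths $e_1, \dots, e_w \geq 1$, with $1 \leq w \leq r$. The $j$-th summand is generated by the class of $\pi^{-e_j} f_j$, for some $f_j \in \cQ(L)$. The classes of the forms $\pi^{-1} f_j$ are linearly independent over $k$. Hence so are the reductions of $f_1, \dots, f_w$ modulo $\pi \cQ(L)$. Let $W$ be the space of quadratic forms on $V = L/\pi L$ spanned by these reductions.

We claim that $W$ is $s$-stable. Let $U$ be a subspace of $V$, and let $L'$ be its inverse image in $L$. Then $\ell(\cO^n/L') = \ell(\cO^n/L) + \codim U$. If $f$ is an $\cO$-linear combination of the $f_j$ whose reduction lies in $W(U)$, then $\pi^{-1} f \in \cQ(L')$. So the kernel of the natural surjection $M(L) \rightarrow M(L')$ contains a copy of $W(U)$, and
$$ \ell(M(L')) \leq \ell(M(L)) - \dim W(U). $$
The choice of $L$ now gives $\codim U \geq s \dim W(U)$, as claimed.

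By Lemma \ref{lem-smooth}, a proportion at least $\frac56 q^{-w}$ of the classes in $L/\pi L$ are nonsingular zeros of $W$. By Hensel's Lemma, the solutions of
$$ f_j(x) \equiv 0 \bmod \pi^{e_j} \qquad (j = 1, \dots, w) $$
form a proportion $\prod_j q^{-(e_j-1)}$ of each such class. Every $\pi^{-m_i}Q_i$ is the sum of an element of $\cQ(L)$ and an $\cO$-linear combination of the $\pi^{-e_j}f_j$. So these solutions satisfy $Q_i(x) \equiv 0 \bmod \pi^{m_i}$ for all $i$. By (\ref{eq-minimal}), their measure is at least
$$ \tfrac56 \, q^{-\ell(\cO^n/L) - \ell(M(L))} \;\geq\; \tfrac56 \, q^{(s-1)\ell(M(L))} \, q^{-s(m_1 + \dots + m_r)}. $$
This proves the theorem, because $q^{(s-1)\ell(M(L))} \geq 2$. $\square$

\section{Proof of the Main Theorem \ref{th-main}} \label{sec-main}

\noindent
The Main Theorem follows on comparing the Density Theorem with the measure of the solutions that are divisible by a high power of $\pi$.

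\begin{sectionItem} Proof of the Main Theorem \ref{th-main}
\end{sectionItem}

\noindent
Since the inequalities in the hypothesis are strict, we can choose $s$ satisfying (\ref{eq-hyp}) with $2 < s < n/(2r)$. Let $Q_1, \dots, Q_r$ be quadratic forms over $K$ in $n$ variables. After scaling them, we may assume that their coefficients lie in $\cO$.

Suppose that they have no nontrivial common zero. By compactness of $\cO^n \setminus \pi\cO^n$, there is an $H \in \N$ such that $\min_i \ord Q_i(x) \leq H$ on this set. Let $j \in \N$. By homogeneity, any $x \in \cO^n$ that satisfies
$$ Q_i(x) \equiv 0 \bmod \pi^{2j+H} \qquad (i = 1, \dots, r) $$
then lies in $\pi^j \cO^n$. Hence the Density Theorem \ref{th-density} gives
$$ q^{-nj} \geq q^{-sr(2j+H)}. $$
This is false for large $j$, because $n > 2sr$. $\square$

\begin{sectionItem} Two applications. \label{applications}
\end{sectionItem}

\noindent
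(a) Let $K$ be any $p$-adic field, and consider $r$ quadratic forms over $K$ in at least $5r$ variables. They have a nontrivial common zero over every finite extension of $K$ of residue degree greater than $60 \log_2(2r)$. Indeed, the residue field of such an extension has more than $(2r)^{60}$ elements. For fixed $K$, the theorem of \cite{HB} requires a residue degree of order $r \log r$.

(b) Rydin Myerson \cite{RM} proved that a smooth complete intersection of $r$ quadrics over $\Q$, in $n \geq 9r$ variables, satisfies the Hasse principle. Here $1 - 4r/n \geq 5/9$, so the Main Theorem provides a $\Q_p$-rational point for every $p > (2r)^{22}$. Thus such a variety has a rational point as soon as it has a point over $\R$ and over $\Q_p$ for the primes $p \leq (2r)^{22}$, whatever its primes of bad reduction are.

\begin{remark} \label{rem-limits} \rm
The Gauss sums in Lemma \ref{lem-upper} are estimated in absolute value, and the saving $q^{-\eta R}$ has to outweigh the degree $B^{2R+1}$. For $n = 4r+1$ the number $\eta$ is of order $1/r$, and this is why our threshold is then no longer polynomial. For forms of higher degree there is a second obstacle. Their singular loci are not linear, so a change of lattice no longer suffices to make the reduction suitable for counting. We do not know whether the Ax-Kochen Theorem in degree $d$ holds for all primes larger than a fixed power of $d$.
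\end{remark}

\end{document}
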